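\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Vin}{\mathcal{V}_{in}}
\newcommand{\Vout}{\mathcal{V}_{out}}
\newcommand{\gout}{\gamma^{out}}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Max-flow min-cut for conservation laws on networks]
{A max-flow min-cut theorem and universally optimal junction controls for conservation laws on networks}
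\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L65, 49N15, 90B10, 90B20}
\keywords{Conservation laws, traffic models, networks, optimal control, flows over time.}

\begin{abstract}
We study scalar conservation laws with strictly concave fluxes on an arbitrary finite network, with inflow and flow distribution controls at the junctions. We prove a max-flow min-cut theorem, in which a cut is a region of space-time bounded by moving observers, and we characterize the flux-traces attainable at the entries and exits. It follows that, for every initial datum, one control maximizes at all times simultaneously the number of cars that have left the network. The derivative of the convex envelope of this maximal number is itself an attainable outflow. It maximizes every concave nondecreasing integral functional of the outflow, and it has the least total variation among the outflows of maximal integral. For uncongested data we compute the optimal value by a finite-dimensional formula of Lax--Hopf type. Finally, on an initially empty network, we construct the optimal solution of the problem of choosing departure times and routes, and we prove that it is unique and has no shocks.
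\end{abstract}

\maketitle

\section{Introduction}

In the model of Lighthill, Whitham and Richards \cite{LW,R}, the density of cars on a road solves a scalar conservation law with a concave flux. On a network there is one such equation for each road, and the solution depends on what is done at the junctions; see \cite{GP}. Ancona, Cesaroni, Coclite and Garavello \cite{ACCG} proposed to treat the incoming fluxes and the turning fractions at a junction as controls. They proved that optimal controls exist for one junction, under a bound on the total variation, and they presented this as the beginning of a control theory on networks. Here we determine what such controls can achieve on every finite network.

\subsection*{Setting of the problem}
Let $(\V,\E)$ be a finite directed graph without loops or isolated vertices. Cycles are allowed. A road $e\in\E$ runs from the vertex $e^-$ to the vertex $e^+$ and is identified with $[0,L_e]$. Its density solves
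\begin{equation}\label{cl}
\pt u_e+\px f_e(u_e)=0,\qquad u_e(0,\cdot)=\overline u_e .
\end{equation}
Denote by $\gamma_e^-(t)$ and $\gamma_e^+(t)$ the flux-traces at $x=0$ and at $x=L_e$. The net flux arriving at a vertex $v$, and its integral, are
\[
g_v\doteq\sum_{e^+=v}\gamma_e^+-\sum_{e^-=v}\gamma_e^-,\qquad G_v(t)\doteq\int_0^t g_v(s)\,ds .
\]
We fix disjoint sets $\Vin$ of \emph{entries} and $\Vout\neq\emptyset$ of \emph{exits}, and we put $\V_b\doteq\Vin\cup\Vout$. The other vertices are \emph{junctions}. We require
\begin{equation}\label{node}
g_v\le0\ \text{ at entries},\qquad g_v\ge0\ \text{ at exits},\qquad g_v=0\ \text{ at junctions}.
\end{equation}
The last condition holds exactly when the outgoing fluxes are obtained from the incoming ones through a Markov matrix $A(t)$. Thus the entropy solutions satisfying \eqref{node} are those produced by the inflow and distribution controls of \cite{ACCG}, which we only ask to be measurable. Each road has finite storage, and congestion can spill back across the junctions.

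Let $\gout\doteq\sum_{v\in\Vout}g_v$ be the total outflow, and fix $T>0$. We consider three problems. The first two are network versions of the problems in \cite{ACCG}, and the third goes back to Bressan and Han \cite{BH1}.
\begin{itemize}
\item[\bf(I)] Maximize $\int_0^T\J(\gout(t))\,dt$, where $\J$ is concave and nondecreasing.
\item[\bf(II)] Minimize $\tv\{\gout\}$ among the solutions that maximize $\int_0^T\gout\,dt$.
\item[\bf(III)] Carry given numbers of cars from the entries to the exits, at the least total cost of departure and arrival times.
\end{itemize}

\subsection*{Review of the literature}
For conservation laws, existence of optimal solutions is known in several settings: at a junction \cite{ACCG,ACCG2}, and on networks with queues or buffers at the nodes \cite{BH2,BN}. As far as we know, the optimal solutions have been described only in one-dimensional geometries. Problem (III) is solved on a single road in \cite{BH1}, and for several groups of drivers on a single road in \cite{BHu}. For a junction with one incoming and one outgoing road, \cite{ACCG3} solves a variant of (II) for monotone data, and \cite{CS} studies optimal flux limiters.

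For flows over time with \emph{constant} transit times the theory is much more complete. Ford and Fulkerson \cite{FF} computed the maximal flow from a static problem. Gale \cite{Ga} proved that one flow, the earliest arrival flow, is optimal for all horizons. Continuous time is treated in \cite{ANP}, and the analogue of (III) in \cite{FO}. These results are lost in the usual models where the transit time of an arc depends on its inflow or on its load. There earliest arrival flows need not exist \cite{BK}, and static flows give only approximations \cite{KS}. The closest positive result for kinematic waves is due to Zheng, Chiu and Mirchandani \cite{ZCM}. It concerns the cell transmission model with a triangular or trapezoidal flux, in which uncongested cars again have a constant speed.

\subsection*{The Riemann solver approach}
A Riemann solver \cite{CGP,GP} computes the fluxes at a junction from the current traces. The simulations in \cite{ACCG}, made with a prescribed matrix $A$, suggested that the flux-maximizing solver is not optimal. We confirm this in Section~\ref{ss:fixed}: for prescribed $A$ the optimal controls for two horizons can be incompatible, so no rule that ignores $T$ is always optimal. One of our main points is that, for the outflow of a network, this conflict between horizons disappears when $A$ is a control.

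\subsection*{Our approach and main results}
Put
\begin{equation}\label{V}
V(t)\doteq\max\int_0^t\gout(s)\,ds,\qquad 0\le t\le T,
\end{equation}
where the maximum is taken separately for each $t$. On every network we prove the following.
\begin{itemize}
\item For all initial data, the largest number of cars that can reach a given set of exits, times and final roads equals the least capacity of a space-time cut. The cut inequalities describe all attainable traces at the entries and exits (Theorem~\ref{t:main}).
\item For all initial data, a single control attains $V(t)$ for every $t$ (Theorem~\ref{t:univ}).
\item For all initial data, the derivative of the convex envelope of $V$ is an attainable outflow. It solves (I) for every $\J$, and it solves (II) (Theorem~\ref{t:taut}).
\item For uncongested data, $V(T)$ is the minimum of an explicit function of one time variable per junction (Theorem~\ref{t:formula}).
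\item For an initially empty network, (III) has a unique solution. It has no shocks and is built from a one-parameter family of static flows (Theorems~\ref{t:explicit} and~\ref{t:BH}).
\end{itemize}
We also compute the maximal flux through the junction of \cite{ACCG}, for all data (Theorem~\ref{t:star}). No bound on the total variation is imposed anywhere.

The proofs start by replacing the relation $q=f(u)$ between flux and density with the convex constraint $0\le q\le f(u)$. This does not change the set of flux-traces. The idea is known from the variational theory of traffic \cite{Da,CB,LCC} and from convex relaxations of discrete models \cite{Zi,CLS}. We then view $(u,q)$ as a divergence-free field on the two-dimensional complex formed by the rectangles $[0,T]\times[0,L_e]$. Duality and the coarea formula apply to it as in Strang's theory of flows through a domain \cite{St}. The attainable set turns out to be an infinite-dimensional version of the polyhedra of Edmonds and Megiddo \cite{Ed,Me}, and the optimal controls are read off from this structure.

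In all our results any car may use any exit. We do not treat groups of drivers with different prescribed destinations.

\subsection*{Organization of the paper}
Section~\ref{s:prel} introduces admissible solutions and their relaxation. In Section~\ref{s:opt} we prove the max-flow min-cut theorem and solve (I) and (II). Section~\ref{s:expl} contains the solution of (III), the case of a single junction, and the example with a prescribed matrix.

\section{Preliminaries}\label{s:prel}

\subsection{Entropy solutions and their potentials}
We make the same assumption on the fluxes as \cite{ACCG}.
\begin{itemize}
\item[\bf(A)] $f_e\in \mathbf C^1([0,u_e^{max}])$ is strictly concave, and $f_e(0)=f_e(u_e^{max})=0$.
\end{itemize}
The initial data $\overline u_e$ are measurable functions with values in $[0,u_e^{max}]$. We write $\theta_e$ for the maximum point of $f_e$, and
\[
F_e\doteq f_e(\theta_e),\qquad \Lambda_e\doteq\max|f_e'|,\qquad M_e\doteq\int_0^{L_e}\overline u_e\,dx,\qquad M\doteq\sum_eM_e .
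\]
For a vertex $v$, let $F_v$ be the sum of $F_e$ over the roads that start or end at $v$. Positive and negative parts are denoted by $(\cdot)_+$ and $(\cdot)_-$. We drop the index $e$ when only one road is involved.

An entropy solution on $R\doteq(0,T)\times(0,L)$ is a measurable map $u:R\to[0,u^{max}]$ that satisfies the Kruzhkov inequalities in $R$. It has a Lipschitz \emph{potential} $N$ on $\overline R$, the cumulative count of cars, defined by
\[
\px N=-u,\qquad \pt N=f(u),\qquad N(0,L)=0 .
\]
The initial value of $u$ is $-\px N(0,\cdot)$, and its flux-traces are $\gamma^-\doteq\pt N(\cdot,0)$ and $\gamma^+\doteq\pt N(\cdot,L)$. By strict concavity these agree with the strong traces \cite{Pa}.

\begin{definition}
An admissible solution is a family $(u_e)_{e\in\E}$ of entropy solutions, with initial values $\overline u_e$, such that \eqref{node} holds for a.e.\ $t\in(0,T)$.
\end{definition}

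Consider the compact convex set $\C\doteq\{(u,q):0\le u\le u^{max},\ 0\le q\le f(u)\}$ and the functions
\[
k(\tau,\xi)\doteq\max_{(u,q)\in\C}(\tau q-\xi u),\qquad h(\nu_t,\nu_x)\doteq\max_{(u,q)\in\C}(\nu_tu+\nu_xq)=k(\nu_x,-\nu_t).
\]
The function $k$ is nonnegative, positively homogeneous and subadditive. In the variable $\tau$ it is nondecreasing and $F$-Lipschitz. Since $f(u)\le\Lambda\min\{u,u^{max}-u\}$, we have
\begin{equation}\label{k}
k(\tau,0)=F\tau_+,\qquad k(\tau,\xi)=k(0,\xi)=u^{max}\xi_-\quad\text{if }\Lambda\tau\le|\xi| .
\end{equation}
A Lipschitz function $N$ on $\overline R$ satisfies $(-\px N,\pt N)\in\C$ a.e.\ if and only if
\begin{equation}\label{lip}
N(P)-N(Q)\le k(P-Q)\qquad\text{for all }P,Q .
\end{equation}

We use the Lax--Hopf formula in the following form \cite{Lax,KR}. Let $N_0$ be Lipschitz on $\R$, with $0\le-N_0'\le u^{max}$. Then
\[
(t,x)\mapsto\min_{y\in\R}\{N_0(y)+k(t-t_0,x-y)\},\qquad t>t_0,
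\]
is a potential of the entropy solution on $\R$ with value $-N_0'$ at time $t_0$. The minimum is attained at some $y$ with $|x-y|\le\Lambda(t-t_0)$.

The next statement is essentially the compatibility condition of \cite{CB}. We include its proof.

\begin{proposition}\label{p:real}
Let $\Gamma$ be the union of the sides $\{t=0\}$, $\{x=0\}$ and $\{x=L\}$ of $\overline R$. If $N:\Gamma\to\R$ satisfies \eqref{lip} on $\Gamma$, then
\[
\widehat N(P)\doteq\min_{Q\in\Gamma}\{N(Q)+k(P-Q)\}
\]
coincides with $N$ on $\Gamma$. Moreover $\widehat u\doteq-\px\widehat N$ is an entropy solution, and $\pt\widehat N=f(\widehat u)$. The same holds if $(0,L)$ is replaced by a half-line.
\end{proposition}

\begin{proof}
The equality on $\Gamma$ is immediate, and $\widehat N$ satisfies \eqref{lip} on $\overline R$ by subadditivity. Let $P=(t,x)$ and $0<t_0<t$, with $\Lambda(t-t_0)<\min\{x,L-x\}$. We claim that
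\begin{equation}\label{semi}
\widehat N(t,x)=\min_{0\le y\le L}\{\widehat N(t_0,y)+k(t-t_0,x-y)\}.
\end{equation}
The inequality $\le$ follows from \eqref{lip}. For the converse, let $Q=(s,z)$ be a minimizer for $P$. If $s>t_0$, then $z\in\{0,L\}$. By \eqref{k}, replacing $Q$ with $(t_0,z)$ leaves $k(P-Q)$ unchanged and does not increase $N(Q)$. So we may assume $s\le t_0$. The segment $QP$ then contains a point $Q'=(t_0,y)$, and
\[
\widehat N(Q')+k(P-Q')\le N(Q)+k(Q'-Q)+k(P-Q')=\widehat N(P).
\]
This proves \eqref{semi}. Extend $\widehat N(t_0,\cdot)$ to $\R$ by constants. The Lax--Hopf formula shows that, near each point of $R$, the function $\widehat N$ is a potential of an entropy solution. The entropy inequalities are local, so the assertion follows. On a half-line the minima are attained because of \eqref{k}, and the proof is unchanged.
\end{proof}

\subsection{Relaxed flows}
A \emph{relaxed flow} is a family of functions $N_e$ on $\overline R_e$ that satisfy \eqref{lip}, have the initial values $N_e(0,x)=\int_x^{L_e}\overline u_e$, and whose traces $\gamma_e^\pm$ satisfy \eqref{node}. The family $N_e(t,x)=N_e(0,x)$ is an example. Relaxed flows form a convex set, which is compact for uniform convergence by the Arzel\`a--Ascoli theorem. Proposition~\ref{p:real} gives at once:

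\begin{corollary}\label{c:relax}
The potentials of an admissible solution form a relaxed flow. Conversely, for every relaxed flow there is an admissible solution with the same traces $\gamma_e^\pm$ on all roads.
\end{corollary}

The final mass on a road, $N_e(T,0)-N_e(T,L_e)$, is determined by the traces, so it is preserved as well.

\section{Optimization problems}\label{s:opt}

\subsection{General setting}
A car either leaves through an exit at some time, or is on some road at time $T$. Accordingly, we define the set of \emph{terminals}
\[
\Sigma\doteq\big(\V_b\times(0,T)\big)\sqcup\E ,
\]
with Lebesgue measure in time and counting measure on $\E$. An admissible solution defines a function $g\in\mathbf L^\infty(\Sigma)$ by
\[
g(v,t)\doteq g_v(t),\qquad g(e)\doteq\int_0^{L_e}u_e(T,x)\,dx .
\]
Entering cars count negatively, and $\int_\Sigma g=M$. Let $\D$ be the set of all these functions. By Corollary~\ref{c:relax}, $\D$ is convex and weakly$^*$ compact. For a measurable set $S\subset\Sigma$ we put $S_v\doteq\{t:(v,t)\in S\}$ and
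\[
\rho(S)\doteq\max_{g\in\D}\int_Sg .
\]
Since $\D$ is bounded, $|\rho(S)-\rho(S')|$ is at most a constant times the measure of $S\triangle S'$.

\begin{definition}
A cut is a family $X=(X_e)_{e\in\E}$, where $X_e\subset\overline R_e$ is a finite union of closed triangles, with the following property. For each vertex $v$, all the sides $\{x=0\}$ or $\{x=L_e\}$ attached to $v$ meet the corresponding $X_e$ in the same set of times $X_v$, up to finitely many points.

Let $X_e^0$ and $X_e^T$ be the sections of $X_e$ at $t=0$ and $t=T$, and let $\nu$ be the inner unit normal. We set
\[
\capa_e(X)\doteq\int_{X_e^0}\overline u_e\,dx+\int_{\partial X_e\cap R_e}h_e(\nu)\,d\mathcal H^1 .
\]
The capacity of $X$ relative to $S\subset\Sigma$ is
\[
\capa(X,S)\doteq\sum_{e\in\E}\capa_e(X)+\sum_{v\in\Vout}F_v|S_v\setminus X_v|+\sum_{v\in\Vin}F_v|X_v\setminus S_v|+\sum_{e\in S\cap\E}u_e^{max}\big(L_e-|X_e^T|\big).
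\]
\end{definition}

If $X_e$ lies downstream of an observer moving with speed $\sigma$, that part of its boundary costs $\max_u\{f_e(u)-\sigma u\}$ per unit time. This is the largest rate at which cars can overtake the observer. The last three sums charge the terminals that lie on the wrong side of the cut.

\subsection{The max-flow min-cut theorem}

\begin{theorem}\label{t:main}
For every network, every initial datum and every $T>0$, the following hold.
\begin{itemize}
\item[($i$)] For every measurable $S\subset\Sigma$ one has $\rho(S)=\inf_X\capa(X,S)$.
\item[($ii$)] For every $w\in\mathbf L^\infty(\Sigma)$ and every $a\le\operatorname{ess\,inf}w$,
\begin{equation}\label{choquet}
\max_{g\in\D}\int_\Sigma wg=aM+\int_a^\infty\rho(\{w>\lambda\})\,d\lambda .
\end{equation}
\item[($iii$)] Given any family of measurable subsets of $\Sigma$ that is totally ordered by inclusion, there is one admissible solution with $\int_Sg=\rho(S)$ for all $S$ in the family. Moreover
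\[
\rho(S\cup S')+\rho(S\cap S')\le\rho(S)+\rho(S')\qquad\text{for all }S,S'.
\]
\item[($iv$)] A function $g\in\mathbf L^1(\Sigma)$ belongs to $\D$ if and only if $\int_\Sigma g=M$ and $\int_Sg\le\capa(X,S)$ for all $X$ and $S$.
\end{itemize}
\end{theorem}

\begin{proof}
\noindent{\bf 1.} We first show that cuts give upper bounds. Fix a road, and orient each side of the polygon $X_e$ along the vector $(\nu_x,-\nu_t)$. The increments of $N_e$ along all the sides add up to zero. By \eqref{lip}, a side of length $\ell$ inside $R_e$ contributes at most $\ell\,h_e(\nu)$. The sides on $\partial R_e$ contribute the integrals of the traces. Hence
\begin{equation}\label{road}
\int_{X_e^T}u_e(T,x)\,dx+\int_{X_{e^+}}\gamma_e^+\,dt-\int_{X_{e^-}}\gamma_e^-\,dt\le\capa_e(X).
\end{equation}
Sum over $e$. Use $0\le u_e\le u_e^{max}$, together with $0\le g_v\le F_v$ at exits and $-F_v\le g_v\le0$ at entries. We obtain
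\begin{equation}\label{weak}
\int_Sg+\sum_{v\notin\V_b}\int_{X_v}g_v\,dt\le\capa(X,S).
\end{equation}
So far we have not used the condition at the junctions. With it, \eqref{weak} gives $\rho(S)\le\capa(X,S)$.

\medskip
\noindent{\bf 2.} Let $\mathcal P$ be the vector space of families $\phi=(\phi_e)$, where $\phi_e$ is continuous and piecewise affine on a finite triangulation of $\overline R_e$, and all the $\phi_e$ meeting at a vertex $v$ have the same trace $\phi_v(t)$. Let $\mathcal Z$ be the set of families $z=(u_e,q_e,\mu_e,g_v)_{e\in\E,\,v\in\V_b}$ of measurable functions such that
\[
(u_e,q_e):R_e\to\C_e,\qquad \mu_e:(0,L_e)\to[0,u_e^{max}],
\]
and $g_v$ takes values in $[0,F_v]$ at exits and in $[-F_v,0]$ at entries. This set is convex and weakly$^*$ compact. Define
\begin{align*}
\langle w,z\rangle&\doteq\sum_{v\in\V_b}\int_0^Tw(v,t)g_v\,dt+\sum_ew(e)\int_0^{L_e}\mu_e\,dx,\\
\mathcal L(z,\phi)&\doteq\sum_e\Big[\iint_{R_e}(u_e\pt\phi_e+q_e\px\phi_e)+\int_0^{L_e}\big(\overline u_e\,\phi_e(0,\cdot)-\mu_e\,\phi_e(T,\cdot)\big)\Big]-\sum_{v\in\V_b}\int_0^Tg_v\phi_v .
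\end{align*}
For any Lipschitz $N$, with $u=-\px N$ and $q=\pt N$, integration by parts gives
\begin{equation}\label{parts}
\iint_R(u\pt\phi+q\px\phi)=\int_0^L\big[u\phi\big]_{t=0}^{t=T}\,dx+\int_0^T\big(\gamma^+\phi(\cdot,L)-\gamma^-\phi(\cdot,0)\big)\,dt .
\end{equation}
Therefore every relaxed flow defines an element $z\in\mathcal Z$, with $\mu_e=u_e(T,\cdot)$, for which $\mathcal L(z,\cdot)=0$.

Conversely, assume that $\mathcal L(z,\cdot)=0$ on $\mathcal P$. Piecewise affine functions with compact support are dense in $W_0^{1,1}(R_e)$. Hence $(u_e,q_e)$ is divergence-free and has a Lipschitz potential $N_e$. Insert \eqref{parts} in $\mathcal L$. Away from the corners, the traces of $\phi$ on the initial sides, on the final sides and at the vertices can be chosen independently. It follows that $(N_e)$ is a relaxed flow, with final densities $\mu_e$ and net fluxes $g_v$.

Thus $\inf_\phi\mathcal L(z,\phi)$ equals $0$ if $z$ comes from a relaxed flow, and equals $-\infty$ otherwise. The function $\langle w,z\rangle+\mathcal L(z,\phi)$ is affine in each variable and continuous on the compact convex set $\mathcal Z$. The minimax theorem \cite{Fan} and Corollary~\ref{c:relax} yield
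\begin{equation}\label{dual}
\max_{g\in\D}\int_\Sigma wg=\inf_{\phi\in\mathcal P}\Phi(\phi,w),\qquad
\Phi(\phi,w)\doteq\max_{z\in\mathcal Z}\big\{\langle w,z\rangle+\mathcal L(z,\phi)\big\}.
\end{equation}
The last maximum can be taken pointwise, and we find
\begin{align*}
\Phi(\phi,w)={}&\sum_e\Big[\iint_{R_e}h_e(\nabla\phi_e)+\int_0^{L_e}\overline u_e\,\phi_e(0,\cdot)+u_e^{max}\int_0^{L_e}\big(w(e)-\phi_e(T,\cdot)\big)_+\Big]\\
&+\sum_{v\in\Vout}F_v\int_0^T\big(w(v,\cdot)-\phi_v\big)_++\sum_{v\in\Vin}F_v\int_0^T\big(\phi_v-w(v,\cdot)\big)_+ .
\end{align*}

\medskip
\noindent{\bf 3.} Fix $\phi\in\mathcal P$. For all but finitely many $\lambda$, the family $X^\lambda\doteq(\{\phi_e\ge\lambda\})_e$ is a cut, with inner normal $\nabla\phi_e/|\nabla\phi_e|$. Let $a$ be a lower bound for both $\phi$ and $w$. We apply the coarea formula to the first term of $\Phi$, which is possible because $h_e$ is positively homogeneous. We apply the layer-cake formula to the other terms. This gives
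\begin{equation}\label{coarea}
\Phi(\phi,w)=aM+\int_a^\infty\capa\big(X^\lambda,\{w>\lambda\}\big)\,d\lambda .
\end{equation}
The right-hand side of \eqref{choquet} does not depend on $a$, because $\rho(\Sigma)=M$. By \eqref{dual}, \eqref{coarea} and Step 1, we get the inequality $\ge$ in \eqref{choquet}. The opposite inequality follows from the identity
\begin{equation}\label{cake}
\int_\Sigma wg=aM+\int_a^\infty\Big(\int_{\{w>\lambda\}}g\Big)d\lambda ,
\end{equation}
valid whenever $\int_\Sigma g=M$. This proves ($ii$).

Now take $w=\mathbf 1_S$ and $a<0$ in \eqref{coarea}. The integrand is at least $M$ for $\lambda<0$, by Step 1. It is at least $\inf_X\capa(X,S)$ for $0<\lambda<1$, and it is nonnegative for $\lambda>1$. Hence $\Phi(\phi,\mathbf 1_S)\ge\inf_X\capa(X,S)$ for all $\phi$. Together with \eqref{dual} and Step 1, this proves ($i$).

\medskip
\noindent{\bf 4.} Let $S_1\subset\dots\subset S_r$, and take $w=\sum_i\mathbf 1_{S_i}$. By ($ii$), some $g\in\D$ satisfies $\sum_i\int_{S_i}g=\sum_i\rho(S_i)$. This $g$ is optimal for each $S_i$. So, for $S$ in a totally ordered family, the weakly$^*$ compact sets $\{g\in\D:\int_Sg=\rho(S)\}$ have the finite intersection property, and therefore have a common point. If $g$ is optimal for both $S\cap S'$ and $S\cup S'$, then
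\[
\rho(S\cup S')+\rho(S\cap S')=\int_Sg+\int_{S'}g\le\rho(S)+\rho(S').
\]
This proves ($iii$).

The conditions in ($iv$) are necessary by Step 1. If $g$ satisfies them, then ($i$), ($ii$) and \eqref{cake} show that $\int wg\le\max_{g'\in\D}\int wg'$ for every $w\in\mathbf L^\infty(\Sigma)$. Since $\D$ is closed and convex in $\mathbf L^1(\Sigma)$, the Hahn--Banach theorem gives $g\in\D$.
\end{proof}

\subsection{Universally optimal controls}
Recall the definition \eqref{V}. The value $V(t)$ does not depend on $T\ge t$, because a relaxed flow on $[0,t]$ can be continued as a constant in time.

\begin{theorem}\label{t:univ}
For every network and every initial datum there is an admissible solution such that
\[
\int_0^t\gout(s)\,ds=V(t)\qquad\text{for all }t\in[0,T].
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:main}-($iii$) to the sets $\Vout\times(0,t)$, $0\le t\le T$.
\end{proof}

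\begin{remark}
This is Gale's theorem for conservation laws. The solution maximizes $\int_0^Tw\gout\,dt$ for every nonnegative nonincreasing weight $w$. If there are no entries, it minimizes the number of cars in the network at each time. It therefore also minimizes the total time spent in the network, and the time needed to evacuate any given number of cars.
\end{remark}

\subsection{Concave functionals and minimization of the total variation}
Let $\check V$ be the largest convex function on $[0,T]$ that lies below $V$. As in \cite{ACCG}, $\tv$ denotes the essential variation on $(0,T)$.

\begin{theorem}\label{t:taut}
For every network and every initial datum there is an admissible solution whose total outflow is $\gamma^*\doteq\check V'$. It has the following properties.
\begin{itemize}
\item[($i$)] It solves {\rm(I)} for every continuous, concave and nondecreasing $\J:[0,\infty)\to\R$. If $\J$ is strictly concave, $\gamma^*$ is the only optimal outflow.
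\item[($ii$)] It solves {\rm(II)}, and the least total variation equals $\overline\gamma-\underline\gamma$, where
\begin{equation}\label{slopes}
\underline\gamma\doteq\inf_{0<t\le T}\frac{V(t)}t,\qquad\overline\gamma\doteq\sup_{0\le t<T}\frac{V(T)-V(t)}{T-t}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
\noindent{\bf 1.} For a measurable set $B\subset(0,T)$, put $r(B)\doteq\rho(\Vout\times B)$. We claim that
\begin{equation}\label{pause}
r(B)\ge V(|B|).
\end{equation}
Let $(N_e)$ attain $V(|B|)$, and let $s(t)\doteq|B\cap(0,t)|$. The functions $N_e(s(t),x)$ satisfy \eqref{lip}, because $k$ is nondecreasing in $\tau$ and constant for $\tau\le0$. They also satisfy \eqref{node}, so they form a relaxed flow. Its outflow vanishes outside $B$ and has integral $V(|B|)$. This proves \eqref{pause}.

\medskip
\noindent{\bf 2.} We identify $\gamma^*$ by a projection, as in Fujishige's construction of the lexicographically optimal base \cite{Fu}. The attainable total outflows form a closed convex subset of $\mathbf L^2(0,T)$. Let $\gamma^\circ$ be the point of this set nearest to the constant $K\doteq1+\sum_vF_v$. Then $\gamma^\circ$ maximizes $\int_0^Tw\gout\,dt$ for the positive weight $w\doteq K-\gamma^\circ$.

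Regard $w$ as a function on $\Sigma$ that vanishes outside $\Vout\times(0,T)$. Put $B_\mu\doteq\{\gamma^\circ<\mu\}$ and $t_\mu\doteq|B_\mu|$. Comparing \eqref{choquet} with \eqref{cake}, we obtain $\int_{B_\mu}\gamma^\circ=r(B_\mu)$ for a.e.\ $\mu<K$. Both sides are left continuous in $\mu$, so the equality holds for all $\mu\le K$. By \eqref{pause},
\[
V(t_\mu)\le r(B_\mu)=\int_{B_\mu}\gamma^\circ\,dt\le\int_0^{t_\mu}\gamma^\circ\,dt\le V(t_\mu).
\]
The second inequality holds because $B_\mu$ is a sublevel set of $\gamma^\circ$. It is strict unless $B_\mu=(0,t_\mu)$ up to a null set. Hence all sublevel sets are initial intervals, and $\gamma^\circ$ is nondecreasing.

The function $G^\circ(t)\doteq\int_0^t\gamma^\circ$ is thus convex and lies below $V$. It equals $V$ at every $t_\mu$, in particular at $0$ and at $T$. If $\gamma^\circ$ were not constant on an open interval where $G^\circ<V$, that interval would contain some $t_\mu$, which is impossible. So $G^\circ$ is affine on each such interval, and $G^\circ=\check V$.

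\medskip
\noindent{\bf 3.} Let $\gamma$ be any attainable total outflow, and let $G(t)\doteq\int_0^t\gamma\le V(t)$. Suppose first that $\J\in\mathbf C^1$, and set $p\doteq\J'(\gamma^*)\ge0$. Each set $\{p>\lambda\}$ has the form $\{\gamma^*<\mu\}$. It is therefore an interval $(0,t(\lambda))$ with $\check V(t(\lambda))=V(t(\lambda))$. By concavity,
\[
\int_0^T\big(\J(\gamma)-\J(\gamma^*)\big)\,dt\le\int_0^Tp\,(\gamma-\gamma^*)\,dt=\int_0^\infty\big(G(t(\lambda))-V(t(\lambda))\big)\,d\lambda\le0 .
\]
A general $\J$ is the locally uniform limit of the functions $y\mapsto\varepsilon^{-1}\int_y^{y+\varepsilon}\J$, which are concave, nondecreasing and $\mathbf C^1$. Uniqueness for strictly concave $\J$ follows from the convexity of the attainable set. This proves ($i$).

Assume now that $G(T)=V(T)$. From $G\le V$ we get $\operatorname{ess\,inf}\gamma\le\underline\gamma$ and $\operatorname{ess\,sup}\gamma\ge\overline\gamma$. Hence $\tv\{\gamma\}\ge\overline\gamma-\underline\gamma$. On the other hand, the affine functions $\underline\gamma\,t$ and $V(T)-\overline\gamma\,(T-t)$ lie below $V$, hence below $\check V$. They touch $\check V$ at $0$ and at $T$, respectively. Thus the nondecreasing function $\gamma^*$ takes values in $[\underline\gamma,\overline\gamma]$, and $\tv\{\gamma^*\}\le\overline\gamma-\underline\gamma$. This proves ($ii$).
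\end{proof}

\subsection{A finite-dimensional variational formulation}
For uncongested data it is enough to use cuts in which each $X_v$ is an initial interval. Define
\[
b_e(t)\doteq\min_{0\le y\le L_e}\Big\{\int_y^{L_e}\overline u_e\,dx+k_e(t,L_e-y)\Big\},\qquad
C_e(s,t)\doteq\min\big\{b_e(t),\,M_e+k_e(t-s,L_e)\big\}.
\]

\begin{theorem}\label{t:formula}
Assume that $\overline u_e\le\theta_e$ on every road. Then
\begin{equation}\label{formula}
V(T)=\min\Big\{\sum_{e\in\E}C_e(\pi_{e^-},\pi_{e^+})\ :\ \pi\in[0,T]^{\V},\ \ \pi=0\text{ on }\Vin,\ \ \pi=T\text{ on }\Vout\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
\noindent{\bf 1.} For an admissible solution, \eqref{lip} gives $\int_0^t\gamma_e^+-\int_0^s\gamma_e^-\le C_e(s,t)$. If $\pi$ is as in \eqref{formula}, then
\[
\int_0^T\gout\,dt=\sum_{v\in\V}G_v(\pi_v)=\sum_e\Big(\int_0^{\pi_{e^+}}\gamma_e^+\,dt-\int_0^{\pi_{e^-}}\gamma_e^-\,dt\Big)\le\sum_eC_e(\pi_{e^-},\pi_{e^+}).
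\]

\medskip
\noindent{\bf 2.} Let $X$ be a cut, fix a road, and put $s\doteq|X_{e^-}|$ and $t\doteq|X_{e^+}|$. We claim that
\begin{equation}\label{rearr}
\capa_e(X)\ge C_e(s,t).
\end{equation}
We may assume $t>0$, since $b_e(0)=0$. Let $[y,L]$, with $y<L$, be the component that contains $L$ of the projection of $X_e$ on the $x$-axis. Let $Y\doteq X_e\cap\{x\ge y\}$, so that $\partial Y\subset\partial X_e$. Put $s'\doteq s$ if $y=0$, and $s'\doteq0$ otherwise. The divergence theorem gives
\[
\int_{\partial Y\cap R}\nu_x\,d\mathcal H^1=t-s' .
\]
Choose $(u^*,q^*)\in\C$ that attains $k(t-s',L-y)$. Then $u^*\le\theta$ and $(\theta,q^*)\in\C$. Therefore
\[
h(\nu)\ge q^*\nu_x+\theta\,(\nu_t)_+-u^*(\nu_t)_- .
\]
For a.e.\ $x\in(y,L)$, the section of $Y$ at $x$ consists of $n(x)\ge1$ time intervals. At most $n(x)$ of their upper endpoints lie in $(0,T)$. The number of lower endpoints in $(0,T)$ is $n(x)-\chi(x)$, where $\chi$ is the characteristic function of $X_e^0$. The integrals of $(\nu_t)_-$ and $(\nu_t)_+$ over $\partial Y\cap R$ are the integrals in $x$ of these two numbers. Since $\overline u\le\theta$ and $u^*\le\theta$, we obtain
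\begin{align*}
\capa_e(X)&\ge q^*(t-s')+\int_y^L\big(\chi\overline u+(n-\chi)\theta-nu^*\big)\,dx\\
&\ge q^*(t-s')+\int_y^L(\overline u-u^*)\,dx=\int_y^L\overline u\,dx+k(t-s',L-y).
\end{align*}
The last expression equals $M_e+k(t-s,L)$ if $y=0$, and is at least $b_e(t)$ if $y>0$. This proves \eqref{rearr}.

\medskip
\noindent{\bf 3.} Take $S=\Vout\times(0,T)$. Define $\pi_v\doteq|X_v|$ at the junctions, $\pi_v\doteq0$ at the entries and $\pi_v\doteq T$ at the exits. Each $C_e$ is $F_e$-Lipschitz in both variables. Hence \eqref{rearr} gives
\[
\sum_eC_e(\pi_{e^-},\pi_{e^+})\le\sum_e\capa_e(X)+\sum_{v\in\Vout}F_v(T-|X_v|)+\sum_{v\in\Vin}F_v|X_v|=\capa(X,S).
\]
We conclude by Theorem~\ref{t:main}-($i$).
\end{proof}

\section{Explicit optimal solutions}\label{s:expl}

\subsection{Optimal departure times and routes}
In this subsection $\overline u=0$ and $\Vin\neq\emptyset$. For $\tau\in\R$, put
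\[
c_e(\tau)\doteq k_e(\tau,L_e),\qquad
\omega_e(\tau)\doteq\begin{cases}0&\text{if }\tau\le L_e/f_e'(0),\\ (f_e')^{-1}(L_e/\tau)&\text{otherwise}.\end{cases}
\]
The function $\omega_e$ is continuous and $\omega_e<\theta_e$. The point $(\omega_e(\tau),f_e(\omega_e(\tau)))$ is the only maximizer of $\tau q-L_eu$ on $\C_e$. Hence $c_e$ is convex, nondecreasing and $\mathbf C^1$. It vanishes for $\tau\le0$, and $c_e'=f_e\circ\omega_e$.

For $\pi\in\R^\V$ define
\[
\Psi(\pi)\doteq\sum_ec_e(\pi_{e^+}-\pi_{e^-}),\qquad
y_v(\pi)\doteq\frac{\partial\Psi}{\partial\pi_v}=\sum_{e^+=v}c_e'(\pi_{e^+}-\pi_{e^-})-\sum_{e^-=v}c_e'(\pi_{e^+}-\pi_{e^-}).
\]
Given $\beta\in[0,T]^{\V_b}$, consider the set
\[
\mathcal B(\beta)\doteq\big\{\pi\in[\min\beta,\max\beta]^\V:\ \pi\le\beta\text{ on }\Vin,\ \ \pi\ge\beta\text{ on }\Vout\big\}.
\]
The following lemma uses the lattice argument of Topkis \cite{To}. Inequalities between vectors are componentwise.

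\begin{lemma}\label{l:static}
The function $\Psi$ has a least minimizer $p(\beta)$ on $\mathcal B(\beta)$. If $\beta'\le\beta+\delta$ for a constant $\delta\ge0$, then $p(\beta')\le p(\beta)+\delta$. In particular $p$ is nondecreasing and continuous. At $\pi=p(\beta)$ one has
\begin{equation}\label{kkt}
y_v\le0\ \text{ on }\Vin,\qquad y_v\ge0\ \text{ on }\Vout,\qquad y_v=0\ \text{ if }v\notin\V_b\text{ or }\pi_v\ne\beta_v .
\end{equation}
\end{lemma}

\begin{proof}
The convexity of the $c_e$ implies
\begin{equation}\label{sub}
\Psi(\pi\wedge\pi')+\Psi(\pi\vee\pi')\le\Psi(\pi)+\Psi(\pi').
\end{equation}
Indeed, on each road the two differences on the left lie between the two differences on the right and have the same sum. So the compact set of minimizers is stable under $\wedge$, and it has a least element.

Write $p=p(\beta)$ and $p'=p(\beta')$. Directly from the definition,
\[
p'\wedge(p+\delta)\in\mathcal B(\beta'),\qquad(p'-\delta)\vee p\in\mathcal B(\beta).
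\]
Adding a constant to $\pi$ does not change $\Psi$. Hence, by \eqref{sub}, the values of $\Psi$ at these two points add up to at most $\Psi(p')+\Psi(p)$. So $p'\wedge(p+\delta)$ is a minimizer on $\mathcal B(\beta')$, and $p'\le p+\delta$ by minimality.

Finally, truncating a vector to $[\min\beta,\max\beta]$ preserves the constraints on $\Vin$ and $\Vout$ and does not increase $\Psi$. So $p(\beta)$ is a minimizer under these constraints alone, and \eqref{kkt} are its first order conditions.
\end{proof}

\begin{theorem}\label{t:explicit}
Let $\beta:[a,b]\to[0,T]^{\V_b}$ be continuous and nondecreasing, with $\beta(a)\equiv0$ and $\beta(b)\equiv T$. Put $\pi(\lambda)\doteq p(\beta(\lambda))$ and $\tau_e(\lambda)\doteq\pi_{e^+}(\lambda)-\pi_{e^-}(\lambda)$. Then the formula
\begin{equation}\label{char}
u_e\Big(\pi_{e^-}(\lambda)+\frac x{L_e}\tau_e(\lambda),\,x\Big)=\omega_e(\tau_e(\lambda)),\qquad a\le\lambda\le b,\quad0<x<L_e,
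\end{equation}
defines an admissible solution. It is continuous on $[0,T]\times(0,L_e)$, and it satisfies $u_e<\theta_e$ and $u_e(T,\cdot)=0$. Moreover, every admissible solution satisfies
\begin{equation}\label{tight}
\sum_{v\in\V_b}G_v(\beta_v(\lambda))\le\Psi(\pi(\lambda))\qquad\text{for all }\lambda\in[a,b],
\end{equation}
and \eqref{char} is the only one for which equality holds for all $\lambda$.
\end{theorem}

\begin{proof}
\noindent{\bf 1.} By Lemma~\ref{l:static}, each $\pi_v$ is continuous and nondecreasing, with $\pi_v(a)=0$ and $\pi_v(b)=T$. Fix a road, and let
\[
\pi^x\doteq\Big(1-\frac xL\Big)\pi_{e^-}+\frac xL\,\pi_{e^+},\qquad 0\le x\le L .
\]
The map $(\lambda,x)\mapsto(\pi^x(\lambda),x)$ is continuous from $[a,b]\times[0,L]$ onto $\overline R$. So a continuous function that is constant on its fibers defines a continuous function on $\overline R$. The same is true over $0<x<L$. If $0<x<L$ and $\pi^x(\lambda)=\pi^x(\lambda')$, then monotonicity shows that $\pi_{e^-}$ and $\pi_{e^+}$ are both constant between $\lambda$ and $\lambda'$. Hence \eqref{char} defines a continuous function $u$ on $[0,T]\times(0,L)$. It vanishes at $t=0$ and $t=T$, because $\tau(a)=\tau(b)=0$.

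Define a continuous function $N$ on $\overline R$ by the Stieltjes integral
\[
N(\pi^x(\lambda),x)\doteq\int_a^\lambda c'(\tau)\,d\pi^x .
\]
For $0<x<L$, a change of variable gives $N(t,x)=\int_0^tf(u(s,x))\,ds$. The chain rule for the continuous $\mathbf{BV}$ function $\tau$ gives
\begin{equation}\label{affine}
N(\pi^x(\lambda),x)=N(\pi_{e^-}(\lambda),0)+\frac xL\,c(\tau(\lambda)).
\end{equation}
Thus $\pt N=f(u)$ is continuous in $R$. At each point of $R$, the function $N$ also has the derivative $c(\tau)=\tau f(u)-Lu$ in the direction $(\tau,L)$. It follows that $N\in\mathbf C^1(R)$ and $\px N=-u$. In particular \eqref{lip} holds, and so $N\le\widehat N$, where $\widehat N$ is the function of Proposition~\ref{p:real}. By \eqref{affine}, each $P\in\overline R$ satisfies $N(P)=N(Q)+k(P-Q)$ for some $Q$ on the side $\{x=0\}$. Hence $N=\widehat N$, and $u$ is an entropy solution.

\medskip
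\noindent{\bf 2.} By construction, at every vertex
\begin{equation}\label{Gv}
G_v(\pi_v(\lambda))=\int_a^\lambda y_v(\pi)\,d\pi_v .
\end{equation}
Since $\pi_v$ is nondecreasing and onto $[0,T]$, the conditions \eqref{kkt} imply \eqref{node}. So $u$ is admissible.

We also have $G_v(\pi_v(\lambda))=G_v(\beta_v(\lambda))$ for $v\in\V_b$. Indeed, let $v$ be an entry with $\pi_v(\lambda)<\beta_v(\lambda)$, and let $\lambda'>\lambda$ be the first value with $\pi_v(\lambda')=\beta_v(\lambda)$. On $[\lambda,\lambda')$ we have $\pi_v<\beta_v$, hence $y_v=0$, and the claim follows from \eqref{Gv}. For an exit one argues in the same way, decreasing $\lambda$.

\medskip
\noindent{\bf 3.} For any admissible solution, with potentials $\widetilde N_e$ and cumulative fluxes $\widetilde G_v$, the conditions \eqref{node} and \eqref{lip} give
\begin{equation}\label{chain}
\sum_{v\in\V_b}\widetilde G_v(\beta_v)\le\sum_{v\in\V}\widetilde G_v(\pi_v)=\sum_e\big(\widetilde N_e(\pi_{e^+},L_e)-\widetilde N_e(\pi_{e^-},0)\big)\le\sum_ec_e(\tau_e).
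\end{equation}
This is \eqref{tight}. For the solution \eqref{char} both inequalities are equalities, by Step 2 and \eqref{affine}.

Conversely, assume that equality holds for all $\lambda$. Then \eqref{lip} is an equality between the endpoints of each segment $\{(\pi^x(\lambda),x):0\le x\le L_e\}$. It follows that $\widetilde N_e$ is affine on that segment, with derivative $c_e(\tau_e)$ in the direction $(\tau_e,L_e)$. These segments cover $R_e$. Therefore, at a.e.\ point, $(-\px\widetilde N_e,\pt\widetilde N_e)$ maximizes $\tau_eq-L_eu$ on $\C_e$. The maximizer is unique, so the solution coincides with \eqref{char}.
\end{proof}

If the exit times $\beta_v$ are raised together from $0$ to $T$, and the entry times only afterwards, then \eqref{char} is an explicit universally optimal solution.

We now solve (III). A car that departs from $v\in\Vin$ at time $t$ pays $\varphi_v(t)$, and a car that arrives at $v\in\Vout$ at time $t$ pays $\psi_v(t)$. We assume that the $\varphi_v$ are continuous and strictly decreasing on $[0,T]$, and that the $\psi_v$ are continuous and strictly increasing. Given $\kappa\in\R^{\Vin}$, the problem is to minimize
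\begin{equation}\label{cost}
\sum_{v\in\Vin}\int_0^T\varphi_v\,|g_v|\,dt+\sum_{v\in\Vout}\int_0^T\psi_v\,g_v\,dt
\end{equation}
among the admissible solutions with $u(T,\cdot)=0$ and $|G_v(T)|=\kappa_v$ for all $v\in\Vin$. Let $\mathcal K$ be the convex set of vectors $\kappa$ for which such solutions exist.

\begin{theorem}\label{t:BH}
If $\kappa$ is in the relative interior of $\mathcal K$, then \eqref{cost} has a unique minimizer. There are constants $\alpha_v$, $v\in\Vin$, such that the minimizer is the solution \eqref{char} associated with
\[
\beta_v(\lambda)\doteq\big|\{t\in(0,T):\chi_v(t)<\lambda\}\big|,\qquad
\chi_v\doteq\begin{cases}\alpha_v-\varphi_v&\text{if }v\in\Vin,\\ \psi_v&\text{if }v\in\Vout.\end{cases}
\]
In particular it contains no shocks and no congested states.
\end{theorem}

\begin{proof}
Since $\D$ is convex and weakly$^*$ compact, minimizers exist, and the minimal cost is a convex function on $\mathcal K$. Let $\alpha$ be a subgradient of this function at $\kappa$. Then every minimizer for $\kappa$ also minimizes
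\[
\text{cost}-\sum_{v\in\Vin}\alpha_v|G_v(T)|=\sum_{v\in\V_b}\int_0^T\chi_v\,g_v\,dt
\]
among all admissible solutions with $u(T,\cdot)=0$. The $\chi_v$ are continuous and strictly increasing. If their values lie in $(a,b)$, then $\beta$ satisfies the assumptions of Theorem~\ref{t:explicit}. Since $\sum_{v\in\V_b}G_v(T)=0$, Fubini's theorem gives
\[
\sum_{v\in\V_b}\int_0^T\chi_v\,g_v\,dt=-\int_a^b\sum_{v\in\V_b}G_v(\beta_v(\lambda))\,d\lambda .
\]
Both sides of \eqref{tight} are continuous in $\lambda$. By Theorem~\ref{t:explicit}, the last expression is minimal for the solution \eqref{char} and for no other.
\end{proof}

\begin{remark}
Suppose that each entry is joined to an exit by a path. Then every $\kappa$ with positive components is interior to $\mathcal K$ once $T$ is large. Indeed, Theorem~\ref{t:explicit} applied to one such path carries a number of cars that tends to infinity with $T$, and $\mathcal K$ is convex and contains $0$.

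The bound \eqref{chain} remains valid if cars may wait in unbounded queues at the entrance of each road, as in \cite{BH2}. Hence such queues cannot lower the optimal cost.
\end{remark}

\begin{remark}
Let $\ell_e(x)\doteq L_e\,(f_e|_{[0,\theta_e]})^{-1}(x)$. This is the number of cars on the road $e$ in the uncongested steady state with flux $x$. We have $\tau x-\ell_e(x)\le c_e(\tau)$, with equality for $x=c_e'(\tau)$. For each $\lambda$, the fluxes $x_e=c_e'(\tau_e(\lambda))$ therefore minimize $\sum_e\ell_e(x_e)$ among the static flows with the same net fluxes $y_v$. So \eqref{char} is assembled from static system optima, each one placed on a family of characteristics that match at the junctions.

Taking $\beta=0$ on $\Vin$ and $\beta=T$ on $\Vout$, we get
\[
V(T)=\max_x\Big\{T\,|x|-\sum_e\ell_e(x_e)\Big\}.
\]
The maximum is over the static flows $0\le x_e\le F_e$ that satisfy \eqref{node}, and $|x|$ is the total outflow. This is the formula of Ford and Fulkerson \cite{FF}, which thus holds exactly for the nonlinear model.
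\end{remark}

\subsection{A node with $m$ incoming and $n$ outgoing roads}\label{ss:star}
We turn to the setting of \cite{ACCG}. The incoming roads $I_i=(-\infty,0)$, $i\in\mathcal I$, and the outgoing roads $I_j=(0,\infty)$, $j\in\mathcal O$, meet at $x=0$. Let $\gamma_\ell$ be the flux-trace at $x=0$ on the road $\ell$, and put
\[
d_\ell(t)\doteq\min_{y\in\overline I_\ell}\Big\{k_\ell(t,-y)-\int_0^y\overline u_\ell\,dx\Big\}.
\]
This function is nondecreasing, and $d_\ell(0)=0$. By \eqref{lip} and Proposition~\ref{p:real}, a function $\gamma_\ell$ is the flux-trace of an entropy solution on $I_\ell$ if and only if
\begin{equation}\label{trace}
0\le\gamma_\ell\le F_\ell,\qquad\int_0^t\gamma_\ell\,ds\le d_\ell(t)\quad\text{for all }t\in[0,T].
\end{equation}
The minimum defining $d_\ell(t)$ is attained with $|y|\le\Lambda_\ell t$. We may therefore cut the roads at a distance larger than $T\max_\ell\Lambda_\ell$, and declare the new ends to be entries and exits. This does not change the possible traces at $x=0$.

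\begin{theorem}\label{t:star}
For all initial data, the maximum of $\int_0^T\sum_{i\in\mathcal I}\gamma_i\,dt$ over all inflow and distribution controls equals
\begin{equation}\label{star}
\min_{(t_\ell)\in[0,T]^{m+n}}\Big\{\sum_{\ell\in\mathcal I\cup\mathcal O}d_\ell(t_\ell)+\int_0^T\min\Big(\sum_{i\in\mathcal I,\ t_i<t}F_i,\ \sum_{j\in\mathcal O,\ t_j<t}F_j\Big)\,dt\Big\}.
\end{equation}
The supremum over controls of bounded variation has the same value.
\end{theorem}

\begin{proof}
Fix $(t_\ell)$. At time $t$, the flux $\sum_i\gamma_i=\sum_j\gamma_j$ is at most $\sum_{\ell:\,t\le t_\ell}\gamma_\ell(t)$ plus the integrand in \eqref{star}. Integrating and using \eqref{trace}, we obtain the upper bound.

For the lower bound, let $S$ consist of the outgoing roads and of their exits at all times. Then $\int_Sg=\sum_j\big(M_j+\int_0^T\gamma_j\big)$. Let $X$ be a cut, and let $B$ be its set of times at the junction. Put $B_i\doteq B$ for $i\in\mathcal I$, and $B_j\doteq(0,T)\setminus B$ for $j\in\mathcal O$. The inequality \eqref{weak} holds for unrelated solutions on the single roads, and it reads
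\[
\sum_jM_j+\sum_\ell\int_{B_\ell}\gamma_\ell\,dt\le\capa(X,S).
\]
Choose $\gamma_\ell$ as the derivative of $t\mapsto\min_{0\le s\le t}\{d_\ell(s)+F_\ell|B_\ell\cap(s,t)|\}$. It satisfies \eqref{trace} and vanishes outside $B_\ell$. Hence $\int_{B_\ell}\gamma_\ell=d_\ell(t_\ell)+F_\ell|B_\ell\cap(t_\ell,T)|$ for some $t_\ell$. The sum of these quantities is at least \eqref{star}. Theorem~\ref{t:main}-($i$) now gives the lower bound.

Finally, delay the cumulative fluxes by $\varepsilon$ and interpolate them linearly between the multiples of $\varepsilon$. This preserves \eqref{trace} and the balance at the junction. The new traces are piecewise constant, so they are generated by a piecewise constant matrix $A$. The loss of flux is $O(\varepsilon)$.
\end{proof}

\begin{remark}
Let $m=n=1$, with possibly different fluxes on the two roads. Put $F\doteq\min\{F_1,F_2\}$ and
\[
W(t)\doteq\min_{0\le s\le t}\big\{\min\{d_1(s),d_2(s)\}+F(t-s)\big\}.
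\]
By \eqref{trace}, a junction flux $\gamma$ is admissible if and only if $0\le\gamma\le F$ and $\int_0^t\gamma\le W(t)$ for all $t$. So $W'$ and $\check W'$ are admissible, and Step 3 of the proof of Theorem~\ref{t:taut} applies with $W$ in place of $V$. Thus $\check W'$ solves the minimal variation problem of \cite{ACCG} for the total flux, for all initial data. With the slopes \eqref{slopes} of $W$, another solution is the derivative of
\[
\max\{\underline\gamma\,t,\ W(T)-\overline\gamma\,(T-t)\},
\]
which is piecewise constant with at most one jump. Piecewise constant optimal controls are conjectured in \cite{ACCG3} for a functional with additional endpoint terms, which we do not consider.
\end{remark}

\subsection{A prescribed distribution matrix}\label{ss:fixed}
Take incoming roads $I_1,I_2$ and outgoing roads $I_3,I_4$, all with the same flux. Fix $0<a_2<a_1<1$, and impose
\[
\gamma_3=a_1\gamma_1+a_2\gamma_2,\qquad\gamma_4=(1-a_1)\gamma_1+(1-a_2)\gamma_2 .
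\]
Put $T_1\doteq u^{max}/(a_1F)$ and $x_0\doteq f'(0)T_1$. Consider the data
\[
\overline u_1=u^{max},\qquad\overline u_2=u^{max}\mathbf 1_{\{x<-x_0\}},\qquad\overline u_3=u^{max}\mathbf 1_{\{x>1\}},\qquad\overline u_4=0 .
\]
Then $d_1(t)=d_4(t)=Ft$ and $d_3(t)=\min\{Ft,u^{max}\}$. The function $d_2(t)=k(t,x_0)$ vanishes for $t\le T_1$ and tends to infinity.

By \eqref{trace}, the only control that maximizes the flux through the junction up to time $T_1$ is $(\gamma_1,\gamma_2)=(F,0)$. This is also what the flux-maximizing Riemann solver of \cite{CGP} prescribes. At time $T_1$ the road $I_3$ is full, and the junction is blocked forever. In total $u^{max}/a_1$ cars pass.

On the other hand, the control $\gamma_1=0$, $\int_0^t\gamma_2=\min\{d_2(t),u^{max}/a_2\}$ satisfies \eqref{trace}. It lets $u^{max}/a_2$ cars pass when $T$ is large. This is optimal, since $a_2\int_0^T(\gamma_1+\gamma_2)\le\int_0^T\gamma_3\le u^{max}$, and equality forces $\gamma_1=0$. So no control is optimal for both horizons. The Riemann solver achieves only the fraction $a_2/a_1$ of the optimum, which can be arbitrarily small.

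Now let $I_3$ be an empty dead end of length $1$, and let $I_4$ end at an exit at a distance smaller than $x_0$. A positive outflow at time $T_1$ is possible, and it requires $\gamma_1\not\equiv0$. For large $T$ the maximal outflow is $(1-a_2)u^{max}/a_2$, and it requires $\gamma_1\equiv0$. Hence Theorem~\ref{t:univ} is false if the distribution matrix is prescribed.

\end{document}
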